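# A linear algebra proof of the Gröbner basis theorem for Kazhdan–Lusztig ideals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Woo and Yong proved that the essential minors of a type A Kazhdan–Lusztig ideal form a Gröbner basis. We give a short, self-contained proof over any field. Given a nonzero polynomial, we construct a matrix at which it does not vanish and whose southwest ranks are bounded in terms of its leading monomial. The construction uses only Laplace expansion and row and column operations. It also shows that the ideals are radical, and it gives the pipe dream decomposition of their initial ideals.

## 1. Introduction

### The theorem

Fix $v\in S_n$ and number rows from the top. Let $Z=Z^{(v)}$ be the $n\times n$ matrix with a $1$, called a *pivot*, in row $v(j)$ of each column $j$, with $0$ in every position above or to the right of a pivot, and with distinct variables elsewhere. Thus

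$$\text{the entry in row } v(k) \text{ and column } j \text{ is a variable}\iff j<k \text{ and } v(j)<v(k). \tag{1}$$

For a field $\Bbbk$, let $\Bbbk[Z]$ be the polynomial ring in these variables. Order its monomials lexicographically, where one variable is larger than another if it is further right, or lower in the same column. (This is the order described in words and in the example of [WY, §2.3]. The displayed formula there reverses the tie-break.) Write $\operatorname{lm}(f)$ for the leading monomial of $f\ne0$.

For an $n\times n$ matrix $M$ and $0\le p,q\le n$, the *corner* $M[p,q]$ is the submatrix formed by the bottom $p$ rows and the first $q$ columns. Its northeast position is the *box* $(p,q)$. For $w\in S_n$, put

$$r_w(p,q)=\#\{j\le q: w(j)>n-p\}.$$

The *Kazhdan–Lusztig ideal* $I_{v,w}\subseteq\Bbbk[Z]$ is generated by the *defining minors*: the minors of size $r_w(p,q)+1$ of $Z[p,q]$, for all $p,q$. The *diagram* of $w$ is the set of boxes where $Z^{(w)}$ has a variable. A box $(p,q)$ of the diagram is *essential* if neither $(p+1,q)$ nor $(p,q+1)$ is in the diagram. The *essential minors* are the defining minors that come from essential boxes.

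**Theorem 1** (Woo–Yong [WY, Main Theorem 2.1]). *For every field $\Bbbk$ and all $v,w\in S_n$, the essential minors form a Gröbner basis of $I_{v,w}$.*

### Previous proofs

For a generic matrix, see Sturmfels [S] for a single rank condition and Knutson–Miller [KM05] for general $w$. For Kazhdan–Lusztig ideals I know of three approaches.

* Woo and Yong [WY] compare multigraded Hilbert series. They use the Kostant–Kumar recursion in the equivariant $K$-theory of the flag variety, vertex decompositions of subword complexes, and a twelve-case analysis of leading terms. They work over $\mathbb C$ and then pass to other fields.
* Knutson [K08, K09] degenerates Kazhdan–Lusztig varieties of any type to Stanley–Reisner schemes, using automatically reduced degenerations and Frobenius splitting respectively. Elek and Huang [EH] combine his degeneration theorem with the Woo–Yong induction to extend Theorem 1 to affine type A.
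* Neye [N] reproves Theorem 1 and extends it to Schubert patch ideals. This is the alternative proof recorded in the survey [WY23], and the most elementary earlier one I know. It uses a multigraded form of the linkage criterion of Gorla, Migliore and Nagel [GMN], which compares Hilbert functions. Primeness and codimension of the ideals are taken from the geometry of Schubert varieties.

### What is new

Let $\mu$ be a monomial. Say that a minor $D$ of $Z$ *fits* $\mu$ if $D\neq0$ and $\operatorname{lm}(D)$ divides $\mu$. The empty minor equals $1$ and always fits. For a submatrix $M$ of $Z$, define

$$\operatorname{rk}_\mu M=\text{the largest size of a minor of $M$ that fits $\mu$}.$$

A *point* of $Z$ over a field $K$ is a matrix obtained by giving the variables values in $K$.

**Theorem 2.** *Let $K$ be an infinite field, and let $f\in K[Z]$ be nonzero with leading monomial $\mu$. Then there is a point $X$ of $Z$ with $f(X)\ne0$ and*

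$$\operatorname{rank}X[p,q]\le \operatorname{rk}_\mu Z[p,q]\qquad\text{for all }p,q.$$

The contribution of this paper is this formulation and its direct proof. The statement mentions neither $w$ nor an ideal, so the induction does not have to track Bruhat order or essential sets. Theorem 1 follows quickly: if $f\in I_{v,w}$, then $X$ must violate a rank condition, and so one of the minors for that condition fits $\mu$.

Sections 2 and 3 contain the whole proof and rely on no cited result. They use no Hilbert functions, gradings, simplicial complexes, linkage, Frobenius splitting or facts about Schubert varieties. Section 4, which is not needed for Theorem 1, recovers the prime decomposition of the initial ideal.

Several ingredients have antecedents. Removing the largest variable at the last ascent of $v$ comes from [WY], and Step 1 below condenses part of their case analysis. Steps 2 and 3 are pointwise counterparts of the two pieces of a geometric vertex decomposition [KMY, K08]. Testing lexicographic leading monomials against points, one coordinate at a time, is in the spirit of the lex game [FRR].

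## 2. Proof of Theorem 2

**Lemma 3.** *Let $M$ be a submatrix of $Z$. Deleting a row or a column of $M$ lowers $\operatorname{rk}_\mu M$ by at most one. Moreover, $M$ has minors fitting $\mu$ of every size up to $\operatorname{rk}_\mu M$.*

*Proof.* Expand a nonempty fitting minor along any one of its rows or columns, as $D=\sum_k\pm x_kD_k$. Apart from at most one $1$, the nonzero entries $x_k$ are distinct variables, and these variables occur in none of the cofactors. So different summands share no monomial, and $\operatorname{lm}(D)=x_k\operatorname{lm}(D_k)$ for some $k$. This $D_k$ fits $\mu$, is one size smaller than $D$, and avoids the chosen row or column. Both claims follow. ∎

We prove Theorem 2 by induction on the number of variables. If there are none, every nonzero minor fits $\mu=1$, and $X=Z$ works.

Otherwise, let $i$ be the last index with $v(i)<v(i+1)$. Put $b=v(i+1)$, the largest of $v(i),\dots,v(n)$, and let $e$ be the $b$-th unit column vector. By (1), there are no variables to the right of column $i$, and the lowest nonzero entry of column $i$ is a variable $t$ in row $b$. So $t$ is the largest variable. Displaying columns $i$ and $i+1$, we have

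$$Z=(A\mid c+te\mid e\mid B),$$

where $c$ is zero in row $b$ and below, and $B$ has no variables. Put

$$Z'=(A\mid e\mid c\mid B).$$

By (1), $Z'$ is the matrix $Z^{(v')}$, where $v'$ is $v$ with $v(i)$ and $v(i+1)$ exchanged. Its variables are those of $Z$ other than $t$, in the same order.

Write $f=gt^d+(\text{terms of lower degree in }t)$ with $0\ne g\in K[Z']$. Then $\mu=t^d\operatorname{lm}(g)$, and a minor of $Z'$ fits $\operatorname{lm}(g)$ exactly when it fits $\mu$. By induction, there is a point

$$X'=(\bar A\mid e\mid \bar c\mid B)$$

of $Z'$ with $g(X')\ne0$ and $\operatorname{rank}X'[p,q]\le\operatorname{rk}_\mu Z'[p,q]$ for all $p,q$.

**Step 1.** *If $q\ne i$ or $d>0$, then*

$$\operatorname{rank}X'[p,q]\le \operatorname{rk}_\mu Z[p,q]. \tag{2}$$

Let $m=\operatorname{rk}_\mu Z'[p,q]$. It suffices to find a fitting minor of $Z[p,q]$ of size at least $m$. If $Z[p,q]$ does not contain $t$, then it equals $Z'[p,q]$. So suppose it contains $t$.

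Let $q>i$. By Lemma 3, $Z'[p,q]$ has a fitting minor $D$ of size at least $m-1$ that avoids row $b$. Being nonzero, $D$ also avoids the column $e$. Since $c$ and $c+te$ agree outside row $b$, $D$ is a minor of $Z[p,q]$ too. Adjoining row $b$ and the column $e$ gives a minor of $Z[p,q]$ that is one size larger and equals $\pm D$.

Let $q=i$ and $d>0$. Take a fitting minor $D$ of $Z'[p,i]$ of size $m$. The minor of $Z[p,i]$ in the same rows and columns is either $D$ or $tD+E$, with $E$ free of $t$. It fits $\mu$ because $d>0$. This proves (2).

**Step 2.** *There is a point $Y$ of $Z$ with $f(Y)\ne0$ and the same corner ranks as $X'$.*

Adding a multiple of a row to a higher row preserves all corner ranks. Given $\varepsilon\in K$, apply the following operations of this kind to $X'$.

First, for each $a<b$, add $\varepsilon\bar c_a$ times row $b$ to row $a$. This turns column $i$ into $e+\varepsilon\bar c$ and leaves the later columns unchanged. Then, for $j=i-1,\dots,1$ in turn, use row $v(j)$ to clear the entries above the pivot of column $j$.

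The rows $v(1),\dots,v(i-1)$ are never altered, because they are zero in $\bar c$ and in every position above a pivot. In particular, row $v(j)$ stays zero to the right of column $j$, so clearing column $j$ does not affect later columns. The result is therefore

$$(A_\varepsilon\mid e+\varepsilon\bar c\mid\bar c\mid B), \tag{3}$$

where $A_\varepsilon$ has the zeros and pivots prescribed by $A$, its entries are polynomials in $\varepsilon$, and $A_0=\bar A$.

For $\varepsilon\neq0$, put

$$Y_\varepsilon=(A_\varepsilon\mid\bar c+\varepsilon^{-1}e\mid e\mid B).$$

This is a point of $Z$ with $t=\varepsilon^{-1}$. For every $q$, its first $q$ columns span the same space as those of (3), so it has the same corner ranks as $X'$. Finally, $\varepsilon^df(Y_\varepsilon)$ is a polynomial in $\varepsilon$ with constant term $g(X')\ne0$. Since $K$ is infinite, some $Y=Y_\varepsilon$ has $f(Y)\ne0$.

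If $d>0$, Steps 1 and 2 finish the proof with $X=Y$.

**Step 3.** *The case $d=0$.*

Now $f=g$ does not involve $t$, and we choose column $i$ to make the ranks small. Let $V$ be the plane spanned by $e$ and $\bar c$. Let $V_p$ be the subspace of vectors in $V$ whose bottom $p$ entries form a vector in the column space of $X'[p,i-1]$. Since $V=V_0\supseteq V_1\supseteq\dots\supseteq V_n$, some $x\ne0$ lies in every nonzero $V_p$.

After scaling, either $x=\bar c+\lambda e$ with $\lambda\in K$, or $x=e$. In the first case take $X=(\bar A\mid x\mid e\mid B)$, and in the second take $X=Y$. Either way, $X$ is a point of $Z$ with $f(X)\neq0$.

For $q\ne i$ we have $\operatorname{rank}X[p,q]=\operatorname{rank}X'[p,q]$, so (2) gives the required bound. The rank of $X[p,i]$ is the rank of the bottom $p$ rows of $(\bar A\mid x)$, and hence

$$\operatorname{rank}X[p,i]=\begin{cases}\operatorname{rank}X'[p,i-1]&\text{if }V_p\ne0,\\ \operatorname{rank}X'[p,i+1]-1&\text{if }V_p=0.\end{cases} \tag{4}$$

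Indeed, if $V_p\neq0$, then $x\in V_p$ adds nothing to the rank of $X'[p,i-1]$. If $V_p=0$, then $x$ adds one, while $e$ and $\bar c$ together add two.

By (2), the first value in (4) is at most $\operatorname{rk}_\mu Z[p,i-1]\le\operatorname{rk}_\mu Z[p,i]$. By (2) and Lemma 3, the second is at most $\operatorname{rk}_\mu Z[p,i+1]-1\le\operatorname{rk}_\mu Z[p,i]$. This proves Theorem 2. ∎

**Example.** For $v=2143$, the corner $Z[2,2]=\begin{pmatrix}x&y\\ z&t\end{pmatrix}$ contains all the variables. Let $f=yzt$. The minor $xt-yz$ does not fit $yzt$, so we need a point with $xt=yz$ and $yzt\ne0$. The induction supplies, say, $x=0$ and $y=z=1$. No value of $t$ completes this to such a point. Step 2 moves it to $x=\varepsilon$, $y=z=1$, $t=\varepsilon^{-1}$.

## 3. Proof of Theorem 1

Theorem 2 handles arbitrary corner rank conditions. Let $K$ be an algebraic closure of $\Bbbk$.

**Corollary 4.** *Let $\mathcal R$ be any set of integer triples $(p,q,r)$ with $1\le p,q\le n$ and $r\ge0$. Let $G$ consist of the minors of size $r+1$ of $Z[p,q]$, for $(p,q,r)\in\mathcal R$. Let $J\subseteq\Bbbk[Z]$ be the ideal of polynomials vanishing at all common zeros of $G$ over $K$. Then $G$ is a Gröbner basis of $J$. In particular, $\langle G\rangle=J$ is radical.*

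*Proof.* Clearly $G\subseteq J$. Let $0\ne f\in J$, put $\mu=\operatorname{lm}(f)$, and take $X$ from Theorem 2. Since $f(X)\ne0$, some element of $G$ is nonzero at $X$. So for some $(p,q,r)\in\mathcal R$,

$$r+1\le\operatorname{rank}X[p,q]\le\operatorname{rk}_\mu Z[p,q].$$

By Lemma 3, some minor of $Z[p,q]$ of size $r+1$ fits $\mu$. It is an element of $G$ whose leading monomial divides $\operatorname{lm}(f)$. ∎

*Proof of Theorem 1.* Apply Corollary 4 with $G$ the set of essential minors. Since $J=\langle G\rangle\subseteq I_{v,w}$, it remains to show that every defining minor lies in $J$. This is a form of Fulton's lemma [F, Lemma 3.10], and we include the argument.

For a point $X$, call $(p,q)$ *violated* if $\operatorname{rank}X[p,q]>r_w(p,q)$. We must show that if some pair is violated, then some essential box is violated.

Take a violated pair with $p+q$ minimal. Then $p,q\ge1$. Suppose the box $(p,q)$ is not in the diagram of $w$. Then $Z^{(w)}[p,q]$ has a pivot in its top row or last column. Deleting that row or column lowers $r_w$ by one and lowers the rank of $X[p,q]$ by at most one, which contradicts minimality. So $(p,q)$ is in the diagram.

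A step north or east to another box of the diagram leaves $r_w$ unchanged and cannot lower the rank. Taking such steps as long as possible, we reach a violated essential box. ∎

For $v=(m,\dots,1,2m,\dots,m+1)$, the corner $Z[m,m]$ is a generic matrix containing all the variables. So Corollary 4 includes the Knutson–Miller Gröbner basis theorem for our order. It also covers sums of Kazhdan–Lusztig ideals with the same $v$. That extension was known through Frobenius splitting; see [K09, Theorem 6] and [PSY, Theorem 7.11].

## 4. Complement: the initial ideal

Woo and Yong prove a prime decomposition together with Theorem 1. It can be read off from the point constructed above.

Label each variable by its column number plus the number of variables below it. For a set $P$ of variables, let $Q_P$ be the word of their labels, listed from the smallest variable to the largest. The letter $a$ stands for the transposition $(a,a+1)$. Let $w_0=(n,\dots,1)$.

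**Corollary 5** ([WY, Theorem 3.2]). *The initial ideal of $I_{v,w}$ is $\bigcap_P\langle P\rangle$, where $P$ ranges over the sets of variables for which $Q_P$ is a reduced word for $w_0w$.*

The *Demazure product* $\delta(Q)$ of a word $Q$ is obtained from the identity permutation by putting the entries in positions $a,a+1$ in decreasing order, for each letter $a$ of $Q$ in turn. We use two standard facts about Bruhat order.

* The conditions $u\le w$, $r_u\le r_w$ and $w_0w\le w_0u$ are equivalent [BB, Chapter 2].
* We have $\sigma\le\delta(Q)$ if and only if some subword of $Q$ is a reduced word for $\sigma$ [KM04, Lemma 3.4].

*Proof.* Let $\mu$ be a monomial, let $S$ be the set of variables not dividing it, and put $u=w_0\delta(Q_S)$. We claim that for every $f$ with $\operatorname{lm}(f)=\mu$, the point $X$ of Section 2 has corner ranks $r_u$.

If there are no variables, then $u=v=w_0$ and the claim holds. In the inductive step, $t$ has label $i$, and the other variables have the same labels in $Z$ as in $Z'$. Let $u'$ be the permutation attached to $Z'$ and $\operatorname{lm}(g)$. If $d>0$, then $u=u'$ and $X$ has the corner ranks of $X'$.

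If $d=0$, then $u$ is $u'$ with the entries in positions $i,i+1$ put in increasing order. So $r_u$ agrees with $r_{u'}$ for $q\ne i$, and

$$r_u(p,i)=\max\{r_{u'}(p,i-1),\ r_{u'}(p,i+1)-1\}.$$

Both terms are lower bounds for $\operatorname{rank}X[p,i]$, and by (4) one of them is attained. This proves the claim.

If $\mu=\operatorname{lm}(f)$ with $f\in I_{v,w}$, then $f(X)\ne0$ forces $r_u\not\le r_w$. Conversely, suppose $r_u(p,q)>r_w(p,q)$. Taking $f=\mu$ gives $\operatorname{rk}_\mu Z[p,q]>r_w(p,q)$, so a defining minor fits $\mu$. Hence $\mu$ lies outside the initial ideal exactly when $r_u\le r_w$. By the two facts above, this says that $S$ contains one of the sets $P$, that is, $\mu\notin\bigcap_P\langle P\rangle$. ∎

The sets $P$ are exactly the reduced pipe dreams of [WY]. Our label of box $(p,q)$ equals $p+q-1-r_v(p,q)$. By symmetry, this is $p$ plus the number of variables to its left, which is their canonical label. They read the labels by rows and we read by columns. The two orders disagree only on pairs of boxes $(p,q),(p',q')$ with $p<p'$ and $q<q'$. For such a pair,

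$$r_v(p',q')=r_v(p'-1,q'-1)\le r_v(p,q)+(p'-p-1)+(q'-q-1),$$

so the labels differ by at least two and the letters commute.
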